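\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ar}{\leftarrow}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\ii}[1]{\mathit{#1}}
\newcommand{\no}{\ii{not}\ }

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Classifying the Semantics of Recursive Aggregates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answer set programming has several competing semantics for recursive
aggregates, and its standard language avoids the choice by prohibiting such
recursion. We determine all semantics that interpret aggregates one at a time
and obey four elementary laws. For aggregates without negation there are
exactly three, and each has already been proposed: by Gelfond and Zhang, by
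Son, Pontelli and Tu, and by Faber, Leone and Pfeifer. Each has exactly two of
three further desirable properties, so no such semantics has all three. For
aggregates with negation we give the complete list as well. It has exactly two
maximal members, the semantics of ASP-Core and that of {\sc clingo}. Under
every semantics on the list, recursion through aggregates adds expressive power
that no translation into the standard language can recover.
\end{abstract}

\section{Introduction}

Answer set programming (ASP) has an agreed semantics for ordinary rules, but
none for rules that use aggregates recursively. The ASP-Core standard
\citep{core} adopts the FLP semantics \citep{flp}. The solver {\sc clingo}
follows \citet{fer11}, in the infinitary form given by \citet{geb15}; we call
this the FT semantics. To stay clear of the disagreement, the standard
prohibits recursion through aggregates. \citet{hl19} proved that the two
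dialects agree under this restriction, and more generally when the recursive
aggregates of a program contain no negation.

Other proposals disagree with both dialects even in the absence of negation.
The main ones are the SPT semantics \citep{spt,pdb} and the GZ semantics
\citep{gz}. Consider the programs
\begin{equation}\label{eq:triv}
p \ar \ii{count}\{1:p\}\ge 0
\end{equation}
and
\begin{equation}\label{eq:loop}
p\ar q,\qquad q\ar p,\qquad p\ar \ii{sum}\{1:q;\ -1:p\}\ge 0 .
\end{equation}
According to FLP and FT, both have a stable model. According to SPT only the
first does, and according to GZ neither does.

The debate goes back at least to \citet{ks91} and has not produced a consensus
\citep{vbd,afg23}. It is conducted largely through examples in which one
semantics or another behaves unexpectedly. Such examples cannot tell us whether
a better semantics is waiting to be found.

This paper answers that question by classifying the possibilities. We consider
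every semantics that gives a meaning to each aggregate separately, for instance
by translating it into a formula or by defining an auxiliary atom. We ask that
it obey four laws. Informally:
\begin{enumerate}
\item an atom cannot be derived merely by counting it;
\item an aggregate that expresses a conjunction can be split into its
conjuncts;
\item atoms known to be true or false can be simplified away;
\item repeating a condition under another name changes nothing.
\end{enumerate}
Our main theorem shows that for aggregates without negation the only such
semantics are GZ, SPT and FLP. It also shows that choosing among them means
giving up exactly one of three natural program transformations. When negation
is allowed, the theorem lists all solutions, and the two dialects compared by
Harrison and Lifschitz turn out to be the only maximal ones.

We first define programs, the class of semantics under consideration, and the
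laws. The main theorem is then derived from a lemma that translates the laws
into a combinatorial condition. Finally we show that the restriction in the
standard removes all disagreement, and that it costs one level of the
analytical hierarchy.

\section{Syntax of Programs}

Fix a countably infinite set of atoms. An \emph{interpretation} is a set of
atoms, and a \emph{literal} is $p$ or $\no p$ for an atom $p$. Until
Section~\ref{sec:var}, programs are ground. A ground aggregate atom has the
form
\begin{equation}\label{eq:agg}
\alpha\{{\bf t}_1:L_1;\ {\bf t}_2:L_2;\ \dots\}\prec s ,
\end{equation}
where $\alpha$ is a function such as $\ii{count}$ or $\ii{sum}$, the
${\bf t}_i$ are tuples of terms, and the \emph{conditions} $L_i$ are
conjunctions of literals. To evaluate it, we apply $\alpha$ to the set of
tuples whose conditions are true and compare the result with $s$.

We keep only the following information about (\ref{eq:agg}). Let
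$V=\{0,\hf,1\}$. A \emph{valuation} on a set $D$ of atoms is a function
$x:D\to V$. It counts the literal $p$ as true if $x(p)=1$, the literal $\no p$
if $x(p)=0$, and neither if $x(p)=\hf$. An \emph{aggregate} $E$ consists of a
set $D$ of atoms, its \emph{domain}, and a set of valuations on $D$, which it
\emph{accepts}. Expression (\ref{eq:agg}) represents the aggregate whose domain
is the set of atoms occurring in it, and which accepts $x$ if the comparison
holds when the conditions are evaluated by $x$. An interpretation $I$
\emph{satisfies} $E$ if $E$ accepts the characteristic function of $I$ on $D$.

An aggregate is \emph{positive} if changing $\hf$ to $0$ never affects
acceptance. This is so when (\ref{eq:agg}) does not contain $\ii{not}$. In the
\emph{positive language} only positive aggregates are allowed, and there we
take $V=\{0,1\}$. Its aggregates are the abstract constraint atoms of
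\citet{mt04}. In the \emph{full language} all aggregates are allowed.

Every aggregate $E$ with a finite domain is represented by a sum. Indeed, by
induction on the number of literals we can assign integer weights to the
consistent conjunctions of literals over $D$, so that the total weight of the
conjunctions true under $x$ is $1$ if $E$ accepts $x$ and $0$ otherwise. In the
positive language, conjunctions of atoms suffice.

A \emph{rule} has the form $H\ar B$, where the head $H$ is a finite
disjunction of atoms and the body $B$ is a set of literals and aggregates, read
as a conjunction. A \emph{program} is a set of rules.\footnote{We omit
$\ii{not}$ in front of aggregates, since in each dialect it is an abbreviation.
For FLP, $\no E$ is the aggregate that accepts the valuations rejected by $E$.
For FT, it is the aggregate that accepts $x$ if $E$ rejects the result of
changing $\hf$ to $1$ in $x$.} Domains, bodies and programs may be infinite.
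The main theorem and its proof remain valid if all three are required to be
finite.

\section{Semantics of Programs}

\subsection{Stable Models}

By a \emph{pair} we mean a pair $(J,I)$ of interpretations with $J\subseteq I$.
Think of $I$ as a candidate stable model and of $J$ as the part of it already
justified. A \emph{semantics} is any relation $(J,I)\models E$ between pairs
and aggregates such that, for every $E$ with domain $D$,
\begin{itemize}
\item[(S1)] whether $(J,I)\models E$ depends only on $J\cap D$ and $I\cap D$;
\item[(S2)] $(I,I)\models E$ iff $I$ satisfies $E$;
\item[(S3)] if $(J,I)\models E$ then $I$ satisfies $E$.
\end{itemize}
We do not assume monotonicity in $J$, invariance under renaming atoms, or
computability.

A pair $(J,I)$ satisfies $p$ if $p\in J$, satisfies $\no p$ if $p\notin I$, and
satisfies a body if it satisfies all its members. It satisfies a rule $H\ar B$
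if $I$ satisfies the rule classically and, in addition, $J$ contains an atom of
$H$ whenever $(J,I)$ satisfies $B$. We call $I$ a \emph{stable model} of a
program if $(I,I)$ satisfies all its rules and no pair $(J,I)$ with $J\ne I$
does. For programs without aggregates this is the usual notion.

The following device is from \citet{lpv}. Let $T(J,I)$ consist of the facts $p$
for $p\in J$ and the rules $p\ar q$ for $p,q\in I\setminus J$. The only pairs
$(K,I)$ satisfying it are $(J,I)$ and $(I,I)$.

\begin{lemma}\label{lem:test}
Let $\Gamma$ be a program without aggregates that is satisfied by $(J,I)$, and
let $h\in I\setminus J$. For any body $B$, the set $I$ is a stable model of
$\Gamma\cup T(J,I)\cup\{h\ar B\}$ iff $(J,I)$ satisfies $B$.
\end{lemma}

\begin{proof}
The pair $(I,I)$ satisfies this program. The only other pair $(K,I)$ that can
satisfy it is $(J,I)$, and it does iff it does not satisfy $B$.
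\end{proof}

In particular, two semantics that give the same stable models to all programs
are equal.

\subsection{Formulas and Auxiliary Atoms}

Two common ways of defining the meaning of aggregates lead to semantics in our
sense.

The first is to translate each aggregate $E$ into a classically equivalent
infinitary formula over its domain, and to take the stable models of the
result. Satisfaction of that formula in the logic of here-and-there is then a
semantics with the same stable models \citep{hlpv}. Conversely, every semantics
is obtained in this way. As in the construction of \citet{cf07}, take the
disjunction of the formulas
$$\bigwedge_{p\in J}p\ \land\bigwedge_{p\in D\setminus I}\neg p\ \land
\bigwedge_{p,q\in I\setminus J}\bigl(\neg\neg p\land(p\to q)\bigr)$$
over all $J\subseteq I\subseteq D$ with $(J,I)\models E$.

The second is to use auxiliary atoms. Let $\Delta_E$ be a program without
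aggregates, built from the domain of $E$ and from auxiliary atoms private to
$E$, one of which is $a_E$. Say that $\Delta_E$ \emph{defines} $E$ if the
following holds for every program $\Pi$ with neither aggregates nor auxiliary
atoms: dropping the auxiliary atoms is a bijection from the stable models of
$\Pi\cup\Delta_E$ to those of $\Pi$, and a stable model of $\Pi\cup\Delta_E$
contains $a_E$ iff it satisfies $E$. To \emph{compile} a program, replace each
aggregate $E$ in it by $a_E$ and add $\Delta_E$.

\begin{proposition}
For any choice of definitions $\Delta_E$ there is a semantics such that the
stable models of every program are the stable models of its compilation with
the auxiliary atoms dropped.
\end{proposition}

\begin{proof}
Fix an interpretation $I$. Taking the set of facts $I$ as $\Pi$, we see that
there is exactly one set $A$ of auxiliary atoms of $E$ such that
$(I\cup A',I\cup A)$ satisfies $\Delta_E$ for $A'=A$ and for no proper subset
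$A'$ of $A$. Call it $A_E$. For a proper subset $J$ of $I$, the set $I$ is not
stable for $T(J,I)$, so $I\cup A_E$ is not stable for $T(J,I)\cup\Delta_E$.
Hence $(J\cup A',I\cup A_E)$ satisfies $\Delta_E$ for some $A'\subseteq A_E$.
For any $J\subseteq I$, put $(J,I)\models E$ if every such $A'$ contains $a_E$.
Conditions (S1)--(S3) follow.

In a compiled program, auxiliary atoms of $E$ occur outside $\Delta_E$ only in
bodies and without negation. So in a stable model that extends $I$, the
auxiliary atoms of $E$ must form the set $A_E$, because otherwise some of them
could be removed. For this extension $I^*$ of $I$, some pair $(J^*,I^*)$ with
$J^*$ extending $J$ satisfies the compiled program iff $(J,I)$ satisfies the
original one: choose for each $E$ a set $A'$ that omits $a_E$ whenever this is
possible. If $J=I$, then $J^*$ can only be $I^*$.
\end{proof}

\subsection{Examples}

Given a pair $(J,I)$ and an aggregate $E$ with domain $D$, call the atoms of
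$U=D\cap(I\setminus J)$ \emph{unsettled}. For a valuation $x$ on $U$, let
$x[J,I]$ be its extension to $D$ by $1$ on $D\cap J$ and by $0$ on
$D\setminus I$.

A \emph{test family} $S$ assigns to every set $U$ of atoms a set $S_U$ of
valuations on $U$. Unions and inclusions of test families are understood
pointwise. For a nonempty set $A\subseteq V$, the \emph{cube} $[A]$ consists of
all valuations with values in $A$. We write $[0,1]$ for $[\{0,1\}]$, and so on.
Every test family $S$ that includes $[1]$ gives a semantics:
\begin{equation}\label{eq:sem}
(J,I)\models E\quad\text{iff}\quad E\text{ accepts }x[J,I]\text{ for all }
x\in S_U .
\end{equation}

\emph{FLP} is given by $[0]\cup[1]$, which says that both $J$ and $I$ satisfy
$E$. This matches the original definition, since a subset $J$ of a model $I$
satisfies the FLP-reduct iff it satisfies the head of every rule whose body
holds in both $J$ and $I$.

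\emph{FT} is given by $[\hf]\cup[1]$. Indeed, Ferraris represents
(\ref{eq:agg}) by the conjunction of the implications
$\bigwedge_{i\in\Delta}L_i\to\bigvee_{i\notin\Delta}L_i$ over the index sets
$\Delta$ for which the comparison fails. Such an implication is violated by
$(J,I)$ exactly when $\Delta$ indexes the conditions true in $I$ or the
conditions true in $(J,I)$. The latter are the conditions true under the
valuation that gives $\hf$ to all unsettled atoms. On positive aggregates, FT
and FLP coincide.

\emph{SPT} is given by $[0,1]$, which says that every set between $J$ and $I$
satisfies $E$. For nondisjunctive programs this yields the answer sets of
\citet{spt}, and the stable models that \citet{pdb} obtain from ultimate
approximating aggregates.

\emph{GZ} is not given by a test family. Here $(J,I)\models E$ iff $I$
satisfies $E$ and no atom of its domain is unsettled. When every condition is a
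single atom, as in the survey of \citet{afg23}, this is the semantics of
\citet{gz}.

\subsection{Comparison}

Programs (\ref{eq:triv}) and (\ref{eq:loop}) separate GZ, SPT and FLP. The
programs
\begin{gather}
p\ar\ii{count}\{1:p;\ 1:\no p\}>0, \label{eq:lem}\\
p\ar\ii{count}\{1:\no p\}<1 \label{eq:dneg}
\end{gather}
correspond to the examples that \citet{hl19} use to separate the two dialects.
The set $\{p\}$ is stable for (\ref{eq:lem}) under FLP but not under FT, and for
(\ref{eq:dneg}) under FT but not under FLP.

One semantics \emph{refines} another if, for every program, all stable models
under the first are stable under the second. By Lemma~\ref{lem:test}, this is a
partial order. The examples show that neither dialect refines the other.

\section{Four Laws}

Let $\Gamma$ be a program without aggregates. We say that an aggregate $E$
\emph{can be replaced} by a set $B$ of aggregates \emph{in the presence of}
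$\Gamma$ if, in any program that includes $\Gamma$, replacing an occurrence of
$E$ by $B$ leaves the stable models unchanged. We do not mention $\Gamma$ when
it is empty.

\medskip\noindent\emph{Law 1 (No self-support).}
The set $\{p\}$ is not a stable model of $p\ar\ii{count}\{1:p\}>0$.

\medskip\noindent\emph{Law 2 (Conjunction).}
Let $B$ be a nonempty set of aggregates with the same domain as $E$. If $E$
accepts exactly the valuations accepted by all members of $B$, then $E$ can be
replaced by $B$.

\medskip
For instance, a sum compared with $=$ can be split into two sums compared with
$\le$ and $\ge$. The case of a one-element $B$ is built into our notion of an
aggregate: expressions with the same atoms and the same accepted valuations are
not distinguished.

\medskip\noindent\emph{Law 3 (Simplification).}
Let $P$ and $Q$ be disjoint subsets of the domain $D$ of $E$. In the presence
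of the facts $p$ for $p\in P$ and the constraints $\ar q$ for $q\in Q$, the
aggregate $E$ can be replaced by the aggregate on $D\setminus(P\cup Q)$
obtained by fixing the value $1$ on $P$ and the value $0$ on $Q$.

\medskip
For the last law, suppose that a program makes $p'$ a synonym of $p$ by the
rules $p\ar p'$ and $p'\ar p$. Then it should not matter whether an aggregate
that does not otherwise mention $p'$ is written as
$$\alpha\{{\bf t}:p;\ \dots\},\qquad
\alpha\{{\bf t}:p\land p';\ \dots\},\qquad\text{or}\qquad
\alpha\{{\bf t}:p;\ {\bf t}:p';\ \dots\},$$
provided that all occurrences of $p$ in it are treated alike. The second form
uses the minimum of the values of $p$ and $p'$, and the third their maximum.

In general, a \emph{contraction} $c$ from $D'$ onto a nonempty set $D$ consists
of a surjection $g:D'\to D$ and a choice of $\min$ or $\max$ for each $p\in D$.
It maps a valuation $x$ on $D'$ to the valuation $cx$ on $D$ whose value at $p$
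is the minimum or the maximum of $x$ on the \emph{fibre} $g^{-1}(p)$. For an
aggregate $E$ with domain $D$, let $E^c$ be the aggregate with domain $D'$ that
accepts $x$ iff $E$ accepts $cx$.

\medskip\noindent\emph{Law 4 (Repetition).}
In the presence of the rules $q\ar g(q)$ and $g(q)\ar q$ for all $q\in D'$, the
aggregate $E$ can be replaced by $E^c$.

\medskip
A semantics is \emph{lawful} if it obeys Laws 1--4. In the positive language we
also consider three further properties.

\begin{itemize}
\item \emph{Irrelevance.} An aggregate that accepts every valuation can be
deleted from a body.
\item \emph{Definitions.} Let $r$ be an atom that does not occur in the
program. Renaming $p$ to $r$ in one occurrence of an aggregate and adding
$r\ar p$ preserves the stable models, in the sense that dropping $r$ is a
bijection between the new stable models and the old ones.
\item \emph{Merging.} Let $p$ and $q$ be distinct atoms in the domain of an
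aggregate. In the presence of $p\ar q$ and $q\ar p$, the aggregate can be
replaced by the result of substituting $p$ for $q$ in it.
\end{itemize}

\section{Main Theorem}

For $k\in\{0,1,2,\dots,\omega\}$, let $\langle k\rangle$ be the test family of
all valuations that take the value $\hf$ fewer than $k$ times. Thus
$\langle0\rangle$ is empty and $\langle1\rangle=[0,1]$.

\begin{maintheorem}\leavevmode
\begin{itemize}
\item[(a)] In the positive language there are exactly three lawful semantics:
GZ, SPT and FLP.
\item[(b)] Each of them has exactly two of the three further properties:
\begin{center}\upshape
\begin{tabular}{lccc}
 & Irrelevance & Definitions & Merging\\ \hline
GZ & no & yes & yes\\
SPT & yes & yes & no\\
FLP & yes & no & yes
\end{tabular}
\end{center}
\item[(c)] In the full language, the lawful semantics are GZ and the semantics
given by the test families that properly include $[1]$ and are unions of cubes
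and one family $\langle k\rangle$.
\item[(d)] Every lawful semantics for the full language refines FLP or FT.
These two are the only maximal lawful semantics.
\end{itemize}
\end{maintheorem}

By (a) and (b), any two of the further properties determine a unique lawful
semantics, and no lawful semantics has all three. Part (c) implies that each
dialect is determined by its behavior on two small programs.

\begin{corollary}
FLP is the only lawful semantics for the full language under which both
(\ref{eq:loop}) and (\ref{eq:lem}) have a nonempty stable model. FT is the only
one under which both (\ref{eq:loop}) and (\ref{eq:dneg}) do. There is none
under which both (\ref{eq:lem}) and (\ref{eq:dneg}) do.
\end{corollary}

None of the laws can be dropped from (a). For finite positive aggregates, each
of the following semantics obeys all laws but the one indicated.

\begin{enumerate}
\item The test family $[1]$. This is the treatment of aggregates by
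\citet{ks91}.
\item Put $(J,I)\models E$ if $E$ holds throughout some maximal chain of sets
from $J\cap D$ to $I\cap D$. Law~4 holds because a contraction maps maximal
chains onto maximal chains, and every maximal chain is such an image. This
semantics agrees with FLP on (\ref{eq:loop}), but not on the aggregate
$\ii{count}\{1:p;\ 2:q\}\ne1$.
\item Use FLP for the pairs with $D\subseteq I$ and GZ for the other pairs.
\item Add to $[0]\cup[1]$ the valuations that take the value $1$ exactly once.
\end{enumerate}

\section{Main Lemma}

A test family $S$ is \emph{coherent} if
$$S_D=\{cx : x\in S_{D'}\}$$
for every contraction $c$ from $D'$ onto $D$. The condition has two halves:
contractions of members of $S$ are members of $S$, and every member of $S$ has
a preimage in $S$ under every contraction onto its domain.

\begin{mainlemma}
In either language, a semantics is lawful iff it is GZ or is given by a
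coherent test family that properly includes $[1]$.
\end{mainlemma}

The proof is in the appendix.

\section{Proof of Main Theorem}

Every cube is coherent. Indeed, minima and maxima of values in $A$ belong to
$A$, and a valuation has a preimage that is constant on the fibres.

Every family $\langle k\rangle$ is coherent too. A contraction cannot increase
the number of values $\hf$. It also has a preimage with the same number of
them: lift $\hf$ to a single $\hf$, filling the rest of the fibre with $1$ in
the case of $\min$ and with $0$ in the case of $\max$, and lift the other
values to constants.

Unions of coherent families are coherent. By Main Lemma, all semantics listed
in (a) and (c) are therefore lawful. For the converse, let $S$ be a coherent
family that properly includes $[1]$.

\medskip\noindent\emph{Part (a).}
Here $V=\{0,1\}$. Some member of $S$ takes the value $0$. Contracting it to a
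single atom $p$ with $\min$ shows that $p\mapsto0$ belongs to $S$. The only
preimage of $p\mapsto 0$ under a contraction with $\max$ is constantly $0$, so
$S$ includes $[0]$.

Let $x$ be a nonconstant valuation. Contract $x^{-1}(1)$ to $p$ with $\min$,
and $x^{-1}(0)$ to $q$ with $\max$. Then $x$ is the only preimage of the
valuation $p\mapsto1,\ q\mapsto0$. By coherence, $x$ belongs to $S$ iff that
valuation does. So $S$ contains either no nonconstant valuations or all of
them. In the first case the semantics is FLP, and in the second it is SPT.

\medskip\noindent\emph{Part (b).}
Irrelevance is immediate from (\ref{eq:sem}). It fails for GZ on
program~(\ref{eq:triv}).

If a pair $(J,I)$ satisfies $p\ar q$ and $q\ar p$, then each of $J$ and $I$
contains both atoms or neither. Substituting $p$ for $q$ in an aggregate then
changes neither its truth values in $J$ and $I$ nor the existence of an
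unsettled atom. Hence FLP and GZ have Merging. Substituting $p$ for $q$ in the
aggregate of (\ref{eq:loop}) makes it accept every valuation, so that $\{p,q\}$
becomes stable under SPT. Hence SPT does not have Merging.

To see that FLP does not have Definitions, rename $p$ to $r$ in the aggregate
of (\ref{eq:loop}) and add $r\ar p$. The only model extending $\{p,q\}$ by at
most $r$ is $\{p,q,r\}$. It is not stable, because the pair
$(\{r\},\{p,q,r\})$ satisfies the new program.

It remains to prove Definitions for GZ and SPT. Both are monotone: if
$(J,I)\models E$ and $J\subseteq K\subseteq I$, then $(K,I)\models E$. Let
$\Pi'$ be obtained from $\Pi$ as in the statement of Definitions. For a set $K$
not containing $r$, let $K'$ be $K\cup\{r\}$ if $p\in K$, and $K$ otherwise.
Then $(J,I)$ satisfies $\Pi$ iff $(J',I')$ satisfies $\Pi'$. Every stable model
of $\Pi'$ has the form $I'$, since $r\ar p$ is the only rule with $r$ in the
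head. It follows that if $I'$ is stable for $\Pi'$ then $I$ is stable for
$\Pi$.

Conversely, let $I$ be stable for $\Pi$, and let $(K,I')$ satisfy $\Pi'$. Put
$J=K\setminus\{r\}$. The rule $r\ar p$ gives $J'\subseteq K$. By monotonicity,
$(J',I')$ satisfies $\Pi'$. So $(J,I)$ satisfies $\Pi$, whence $J=I$ and
$K=I'$.

\medskip\noindent\emph{Part (c).}
Bijections are contractions. So whether a valuation belongs to $S$ depends only
on how many times it takes each value, and we can rename atoms freely to make
room for new ones. We consider only valuations with nonempty domains.

\medskip\noindent\emph{Claim 1.} Every restriction of a member of $S$ belongs
to $S$.

\smallskip
Let $x\in S$ and choose an atom $p$ that is to be kept. First contract into
$p$, with $\min$, the discarded atoms whose values are at least $x(p)$. Then
contract the other discarded atoms into $p$ with $\max$. The result is the
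required restriction.

\medskip\noindent\emph{Claim 2.} If a member of $S$ takes the value $1$, then
extending it by any number of values $1$ gives a member of $S$. The same holds
for $0$.

\smallskip
This is so because the only way to lift $1$ to a fibre with $\min$ is by the
constant $1$, and the only way to lift $0$ to a fibre with $\max$ is by the
constant $0$.

\medskip
Call a valuation \emph{mixed} if it takes both $0$ and $1$, and call the number
of its values $\hf$ its \emph{weight}. By the two claims, if $S$ has a mixed
member of weight $j$, then it contains all valuations of weight at most $j$. If
this happens for $j=\omega$, then $S=[V]$. Otherwise there is a $k\le\omega$
such that $S$ includes $\langle k\rangle$ and has no mixed member of weight at
least $k$.

Take a member $x$ of $S$ of weight at least $k$. We will show that it belongs
to a cube included in $S$. If $x$ has weight $0$ then, not being mixed, it is
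constant, and the claims give the result. Otherwise choose an atom with value
$\hf$, and consider a contraction in which this atom has a fibre of an
arbitrary size $n$ and all other fibres are singletons.

\smallskip\noindent\emph{Case 1: $x$ takes the value $1$.}
Use $\max$ on the fibre, and let $y\in S$ be a preimage of $x$. On the fibre,
$y$ takes the value $\hf$ and does not take the value $1$. The weight of $y$ is
thus at least that of $x$, so $y$ is not mixed. Since $y$ takes the value $1$
outside the fibre, it equals $\hf$ on the whole fibre. As $n$ is arbitrary, the
claims show that $S$ includes $[\hf,1]$, and this cube contains $x$.

\smallskip\noindent\emph{Case 2: $x$ takes the value $0$.}
The same argument with $\min$ shows that $S$ includes $[0,\hf]$.

\smallskip\noindent\emph{Case 3: $x$ is constantly $\hf$.}
Take a preimage $y\in S$ as in Case~1. If $y$ takes the value $0$ for some $n$,
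then Case~2 applies to $y$. Otherwise $y$ is constantly $\hf$ for every $n$.
Either way $S$ includes $[\hf]$.

\smallskip
So $S$ is the union of $\langle k\rangle$ and some cubes.

\medskip\noindent\emph{Part (d).}
Suppose that $(J,I)\models E$ under one semantics always implies
$(J,I)\models E$ under a second. Then every pair that satisfies a rule under
the second also satisfies it under the first, and so the first refines the
second. By (S1) and (S2), GZ therefore refines every semantics.

Every cube other than $[1]$ includes $[0]$ or $[\hf]$, and $\langle k\rangle$
includes $[0]$ for $k>0$. By (c), $S$ thus includes $[0]\cup[1]$ or
$[\hf]\cup[1]$, and its semantics refines FLP or FT. Since neither of these two
refines the other, they are exactly the maximal ones.
\hfill$\Box$

\medskip\noindent\emph{Proof of the Corollary.}
Under GZ none of the three programs has a nonempty stable model. Consider the
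semantics given by a family $S$ from (c).

The set $\{p\}$ is stable for (\ref{eq:lem}) iff $S_{\{p\}}$ omits the value
$\hf$. By (c), this means that $S$ is $[0]\cup[1]$ or $[0,1]$. Similarly,
$\{p\}$ is stable for (\ref{eq:dneg}) iff $S_{\{p\}}$ omits $0$, which means
that $S$ is $[\hf]\cup[1]$ or $[\hf,1]$.

The aggregate in (\ref{eq:loop}) accepts all constant valuations, and it rejects
those with $x(p)=1$ and $x(q)<1$. So among these four families, $\{p,q\}$ is
stable exactly for $[0]\cup[1]$ and $[\hf]\cup[1]$.
\hfill$\Box$

\section{Programs with Variables}\label{sec:var}

Consider now finite programs with variables, arithmetic and function symbols in
the language of \citet{hl19}, without $\ii{not}$ in front of aggregates. We
assume that the set of precomputed terms and the order on it are computable.
Such a program stands for the set of its ground instances, in which each
aggregate atom has the form (\ref{eq:agg}) with countably many elements. In
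that language, the count of an infinite set is the special term $\ii{sup}$.

The dependency graph has an edge from each predicate symbol in the head of a
rule to each predicate symbol in its body. A program is \emph{nonrecursive} if
no predicate symbol in the head of a rule is reachable from a predicate symbol
in an aggregate of the same rule. The ASP-Core restriction implies this
condition.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(a)] A nonrecursive program has the same stable models under all
semantics.
\item[(b)] The existence of a stable model is a $\Sigma^1_1$ property of
nonrecursive programs. For arbitrary programs it is $\Sigma^1_2$-hard under
every lawful semantics.
\end{itemize}
\end{proposition}

Since $\Sigma^1_2\not\subseteq\Sigma^1_1$, under no lawful semantics is there a
computable translation into nonrecursive programs that preserves even the
existence of a stable model. Infinite stable models are essential for this
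conclusion.

\begin{proof}
(a) Let the \emph{level} of an atom be the number of predicate symbols
reachable from its own, itself included. In each rule, the level of any head
atom is at least that of any body atom, and is greater than that of any atom in
an aggregate.

Suppose that $(J,I)$, with $J\ne I$, satisfies the program under one semantics.
Let $\ell$ be the least level in $I\setminus J$, and obtain $K$ from $I$ by
removing the atoms of $I\setminus J$ that have level $\ell$. It suffices to
show that $(K,I)$ satisfies the program under any second semantics.

Otherwise $(K,I)$ satisfies the body of a rule whose head is disjoint from $K$.
That head meets $I$, so it contains an atom of level $\ell$. Hence $J$ and $K$
agree on the atoms of the body, and both agree with $I$ on the domains of its
aggregates. By (S1) and (S2), $(J,I)$ satisfies the body under the first
semantics. Then the head meets $J\subseteq K$, a contradiction.

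(b) For a nonrecursive program we may, by (a), use the family $[1]$, which
evaluates aggregates in $I$. Evaluating the negative literals in $I$ as well
leaves a set of finite clauses that is arithmetical in $I$. A model $I$ is
stable iff each of its atoms follows from these clauses together with the
negations of the atoms outside $I$. By compactness this condition is
arithmetical in $I$, so the existence of a stable model is $\Sigma^1_1$.

For hardness, we use the normal form theorem \citep[Chapter~16]{rog}: every
$\Sigma^1_2$ set of numbers can be written as
\begin{equation}\label{eq:nf}
\{e:\ \exists X\subseteq\mathbb N\ \ \forall u\in\mathbb N^{\mathbb N}\ \
\exists n\ \ R(e,X{\restriction}n,u{\restriction}n)\}
\end{equation}
with $R$ computable. Represent finite sequences of numbers by terms built from
$\ii{nil}$ and a binary symbol $f$ that appends a number.

Given $e$, take Horn rules that define the natural numbers $\ii{nat}$ and the
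sequences $\ii{seq}$. Add Horn rules that derive $\ii{stop}(s)$ exactly when
$R(e,X{\restriction}|s|,s)$ holds, given $\ii{in}(n)$ for $n\in X$ and
$\ii{out}(n)$ for $n\notin X$. Complete the program with
\begin{align*}
\ii{in}(N)&\ar \ii{nat}(N)\land\no\ii{out}(N),\\
\ii{out}(N)&\ar \ii{nat}(N)\land\no\ii{in}(N),\\
\ii{done}(Z)&\ar\ii{stop}(Z),\\
\ii{upto}(Z,0)&\ar\ii{seq}(Z),\\
\ii{upto}(Z,N+1)&\ar\ii{upto}(Z,N)\land\ii{done}(f(Z,N)),\\
\ii{done}(Z)&\ar\ii{seq}(Z)\land\ii{count}\{N:\ii{upto}(Z,N)\}=\ii{sup},\\
&\ar\no\ii{done}(\ii{nil}).
\end{align*}
Let $M_X$ be the least set that contains the atoms $\ii{in}$ and $\ii{out}$
describing $X$ and is closed under the rules without $\ii{not}$. It exists
because the aggregate is monotone. In $M_X$, the predicate $\ii{done}$ is the
least set of sequences that includes $\ii{stop}$ and contains a sequence
whenever it contains all its immediate extensions. So
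$\ii{done}(\ii{nil})\in M_X$ iff $X$ is a witness for $e$ in (\ref{eq:nf}). We
show that the stable models are exactly the sets $M_X$ for such witnesses.

Let $I$ be stable. Let $M\subseteq I$ be the least set closed under the rules
other than the constraint, with negative literals evaluated in $I$. By part (c)
of Main Theorem, a pair $(M,I)$ can satisfy a positive aggregate only if $M$
does. So $(M,I)$ satisfies the program, and $I=M$. It follows that $I=M_X$ for
some $X$, and the constraint makes $X$ a witness.

Conversely, let $X$ be a witness, so that $M_X$ is a model, and let $(J,M_X)$
satisfy the program. We prove $M_X\subseteq J$ by transfinite induction on the
stages of the construction of $M_X$. Only the rule with the aggregate needs
attention. When it is applied to a sequence $s$, the earlier stages contain
$\ii{upto}(s,n)$ for infinitely many $n$, hence for all $n\ge0$. These are all
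the atoms of $M_X$ in the domain of the aggregate, and they belong to $J$ by
the induction hypothesis. By (S1) and (S2), $(J,M_X)$ satisfies the aggregate.
Therefore $\ii{done}(s)\in J$.
\end{proof}

\section{Related Work}

Earlier comparisons concern particular semantics. \citet{fer11} and
\citet{hl19} give conditions under which FLP and FT agree, and \citet{fh25}
describe both in one first-order logic. \citet{afg23} survey the main proposals
for positive aggregates, including the fact that GZ refines SPT and SPT refines
FLP. Program (\ref{eq:loop}) is, up to notation, their first example. That
individual semantics violate plausible transformations has often been observed,
for instance by \citet{gz}. The contribution of the main theorem is the
converse direction: there are no other lawful semantics, and some violation is
unavoidable.

The closest general framework is that of \citet{vbd}, who compare semantics
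through relations between aggregates and pairs of interpretations. Our
definition of a semantics follows this idea. Their analysis is based on
approximation fixpoint theory, which requires monotonicity and so does not
cover FLP or FT. \citet{lpst} arrive at SPT from principles imposed on
computations. The method of characterizing a semantics by the program
transformations that it admits is due to \citet{bd97}, who applied it to
programs without aggregates.

Some proposals fall outside the theorem. The semantics of \citet{mr04} fits our
definition but violates Law~3. With the fact $p$, it lets
$\ii{count}\{1:p;\ 2:q\}\ne1$ support $q$, although the simplified aggregate
just says that $q$ is true. The ultimate semantics of \citet{dpb} combines all
rules with the same head, and so does not interpret aggregates one at a time.
When conditions are conjunctions, the original definition of \citet{gz} depends
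on how atoms are grouped into conditions, which our aggregates do not record.

For ground programs with finitely many atoms, \citet{afg15} reduce recursive
aggregates to monotone aggregates and disjunction. For programs with function
symbols and no aggregates, the $\Sigma^1_1$ bound is due to \citet{mnr} in the
normal case and to \citet{eg97} in the disjunctive case. The upper bound in
Section~\ref{sec:var} is a direct extension of theirs.

\section{Conclusion}

Among semantics that interpret aggregates one at a time, four laws leave
exactly three for aggregates without negation. A new proposal of this kind must
coincide with GZ, SPT or FLP, or else break one of the laws. The choice among
the three is the choice of which of Irrelevance, Merging and Definitions to
give up.

With negation there are more lawful semantics, and we have listed them all.
Each refines the dialect of ASP-Core or the dialect of {\sc clingo}. Prohibiting
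recursion through aggregates makes all of them agree, at the price of strictly
lower expressive power.

\appendix
\section{Proof of Main Lemma}

In each of Laws 2--4, the aggregate $E$ and its replacement $B$ have the same
truth value in every model of the relevant program $\Gamma$. The next lemma
therefore applies to all three.

\begin{lemma}\label{lem:rep}
Let $\Gamma$ be a program without aggregates, and let $E$ and $B$ have the same
truth value in every model of $\Gamma$. Then $E$ can be replaced by $B$ in the
presence of $\Gamma$ iff every pair that satisfies $\Gamma$ satisfies both $E$
and $B$ or neither.
\end{lemma}

\begin{proof}
If the condition holds, then the programs before and after the replacement are
satisfied by the same pairs, and so have the same stable models.

Conversely, suppose that $E$ can be replaced by $B$, and let $(J,I)$ satisfy
$\Gamma$. If $J=I$, use (S2). Otherwise choose $h\in I\setminus J$ and apply
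Lemma~\ref{lem:test} to the bodies $\{E\}$ and $B$. When only finite programs
are allowed, first intersect $J$ and $I$ with the set of atoms occurring in
$\Gamma$, $E$ and $B$, which is harmless by (S1).
\end{proof}

Call an aggregate with a nonempty domain $U$ \emph{supportive} if the pair
$(\emptyset,U)$ satisfies it.

\begin{lemma}\label{lem:supp}
Every lawful semantics has the following properties.
\begin{itemize}
\item[(i)] Let $U$ be the set of atoms of the domain of $E$ that are unsettled
in $(J,I)$, and assume that it is nonempty. Then $(J,I)\models E$ iff the
aggregate on $U$ that accepts $x$ exactly when $E$ accepts $x[J,I]$ is
supportive.
\item[(ii)] The intersection of a nonempty set of aggregates with a common
nonempty domain is supportive iff all of them are.
\item[(iii)] For every contraction $c$ onto the domain of $E$, the aggregate
$E$ is supportive iff $E^c$ is.
\end{itemize}
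\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:rep} and (S1) in each part. For (i), apply Law~3 with
$P=D\cap J$ and $Q=D\setminus I$. The pair $(J,I)$ satisfies the corresponding
facts and constraints. For (ii), apply Law~2 to the pair $(\emptyset,U)$, where
$U$ is the common domain. For (iii), apply Law~4 to the pair
$(\emptyset,D\cup D')$, which satisfies all the rules $q\ar g(q)$ and
$g(q)\ar q$.
\end{proof}

\noindent\emph{Proof of the ``only if'' part of Main Lemma.}
For a nonempty set $U$, let $\top_U$ be the aggregate that accepts all
valuations on $U$. Contracting $U$ to a single atom and using
Lemma~\ref{lem:supp}(iii), we see that either all aggregates $\top_U$ are
supportive or none is.

\smallskip\noindent\emph{Case 1: none is.}
Any aggregate on $U$ is its own intersection with $\top_U$, so by
Lemma~\ref{lem:supp}(ii) no aggregate is supportive. By
Lemma~\ref{lem:supp}(i), a pair never satisfies an aggregate with an unsettled
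atom. Together with (S1) and (S2), this shows that the semantics is GZ.

\smallskip\noindent\emph{Case 2: all are.}
Let $S_U$ be the set of valuations accepted by all supportive aggregates on
$U$, and let $S_\emptyset$ consist of the empty valuation. By
Lemma~\ref{lem:supp}(ii), the aggregate that accepts exactly $S_U$ is
supportive, and so is every aggregate that accepts a superset of $S_U$. Thus an
aggregate on $U$ is supportive iff it accepts all members of $S_U$. By
Lemma~\ref{lem:supp}(i), and by (S1) and (S2) when no atom is unsettled, the
semantics is given by (\ref{eq:sem}).

By (S3), $S$ includes $[1]$. Law~1 says that the aggregate on $\{p\}$ that
accepts only the value $1$ is not supportive, so the inclusion is proper.

Let $c$ be a contraction from $D'$ onto $D$. By Lemma~\ref{lem:supp}(iii), an
aggregate on $D$ accepts all members of $S_D$ iff it accepts $cx$ for all
$x\in S_{D'}$. Since this holds for every aggregate on $D$, the two sets of
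valuations are equal. So $S$ is coherent.
\hfill$\Box$

\medskip\noindent\emph{Proof of the ``if'' part.}
Consider GZ, or the semantics given by a coherent family $S$ that properly
includes $[1]$.

Law~1 is clear for GZ. In the other case, take a member of $S$ with a value
below $1$ and contract it to $p$ with $\min$. The result is a member of
$S_{\{p\}}$ that $\ii{count}\{1:p\}>0$ rejects, and Law~1 follows.

For the other laws we verify the condition of Lemma~\ref{lem:rep}. In Law~2,
$E$ and the members of $B$ have the same unsettled atoms and are evaluated on
the same valuations, and $B$ is nonempty.

In Law~3, a pair that satisfies the facts and constraints has $P\subseteq J$
and $Q\cap I=\emptyset$. So the simplification changes neither the set of
unsettled atoms nor the outcome of any test.

In Law~4, a pair that satisfies the rules for synonyms treats every $q\in D'$
in the same way as $g(q)$. If $U$ is the set of unsettled atoms of $E$, then
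the set of unsettled atoms of $E^c$ is $U'=g^{-1}(U)$. One of these sets is
empty iff the other is, which settles the case of GZ and the case
$U=\emptyset$. Otherwise $c$ restricts to a contraction from $U'$ onto $U$, and
$$c\bigl(x[J,I]\bigr)=(cx)[J,I]$$
for every valuation $x$ on $U'$. By coherence, $cx$ ranges over $S_U$ as $x$
ranges over $S_{U'}$. Hence $(J,I)\models E^c$ iff $(J,I)\models E$.
\hfill$\Box$

\end{document}
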